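\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
\large
{\bf A necessary and sufficient condition for the accuracy of the semiclassical quantization, and the WKB error at all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}

\noindent
{\bf Abstract.} We consider, at fixed $\hbar$, an arbitrary one--dimensional potential well with convex walls, without assuming smoothness. We prove that the torus quantization gives the high levels within a vanishing fraction of their spacing if and only if, at both turning points, the relative change of the force over one Airy unit of energy tends to zero. Then, for a wide class of smooth walls, we find the limit of the error at every order of the WKB expansion. It depends on one number for each wall, and it vanishes either at all orders or at none. The failure found by Robnik and Salasnich for $U_0/\cos^2(\alpha x)$ is a special case.

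\newpage

A semiclassical formula can describe the fine structure of a quantum spectrum only if its error is small compared with the distance between neighbouring levels. This requirement is important in quantum chaos (see Gutzwiller 1990). It is already nontrivial for one degree of freedom, where the torus (Bohr--Sommerfeld--Maslov) rule is the beginning of a series that can be generated to any order (Dunham 1932, Bender, Olaussen and Wang 1977).

Prosen and Robnik (1993) argued that the torus rule does not in general meet the requirement. Robnik and Salasnich (1997) summed the whole series for $V=U_0/\cos^2(\alpha x)$ and found that, at each finite order, the error in units of the spacing tends to a nonzero constant. The series has also been summed for other exactly solvable potentials (Barclay 1994, Salasnich and Sattin 1997, Romanovski and Robnik 2000). The anomalous reflection phase of a pure inverse--square wall was studied by Friedrich and Trost (1996), and the correction to the torus rule for power laws has been computed numerically (del Valle and Turbiner 2026 and references therein). For general convex potentials it is classical that this correction is bounded (Hartman 1952). The finer turning point analysis at high energy uses bounds on $V''$ and $V'''$ (Titchmarsh 1962, Giertz 1964, Mityagin, Siegl and Viola 2019). These are sufficient conditions, and we know of no converse.

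In this paper we determine exactly which wells with convex walls have their high levels resolved by the torus rule. We also show that the constants of Robnik and Salasnich obey a universal law that does not depend on exact solvability. The main step is a Tauberian theorem, which recovers the local shape of a wall from its reflection phase.

We use units with $\hbar=2m=1$. The Hamiltonian is
\begin{equation}
H=-\frac{d^2}{dx^2}+V(x)
\end{equation}
on a finite or infinite open interval, with wave functions vanishing at the ends. {\it Throughout, $V$ is continuous, tends to $+\infty$ at both ends, and is convex near each end.} The exact levels are $E_0<E_1<\dots$. The torus levels $E_\nu^{(0)}$ are defined by
\begin{equation}
I(E^{(0)}_\nu)=\nu+\frac12\;,\qquad I(E)=\frac1\pi\int_{V<E}\sqrt{E-V(x)}\,dx\;.
\end{equation}

For smooth $V$ the higher WKB terms come from the recursion $\sigma_0'=\sqrt{E-V}$, $\sum_{j=0}^n\sigma_j'\sigma_{n-j}'+\sigma_{n-1}''=0$. By induction, $\sigma_n'$ is a universal linear combination of the products $V^{(j_1)}\cdots V^{(j_l)}(E-V)^{(1-n)/2-l}$ with $j_i\ge1$ and $\sum j_i=n$. Hence $I_k=(-1)^k(2\pi)^{-1}\oint d\sigma_{2k}$, for $k\ge1$, is a universal linear combination of the real integrals
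\begin{equation}\label{terms}
\frac{\partial^{q}}{\partial E^{q}}\int_{V<E}\frac{V^{(j_1)}\cdots V^{(j_l)}}{\sqrt{E-V}}\,dx\;,
\qquad \sum_i j_i=2k\;,\quad q=k+l-1\;.
\end{equation}
As usual, these define $I_k$ also when $V$ is not analytic. The level $E_\nu^{(N)}$ of order $N$, that is of order $\hbar^{2N}$, is any high energy solution of $I+I_1+\dots+I_N=\nu+\frac12$. Its error in units of the spacing is
\begin{equation}
\epsilon_\nu^{(N)}=\frac{E_\nu-E_\nu^{(N)}}{E_{\nu+1}-E_\nu}\;.
\end{equation}

For large $E$ there are two turning points. Let $F_+(E)$ and $F_-(E)$ be the force $|V'|$ at the right one and at the left one, taking the outward derivative at a corner. Both functions are nondecreasing. The natural energy scale of a turning point is the Airy unit $F^{2/3}$, which is $(\hbar^2F^2/2m)^{1/3}$ in ordinary units. We shall prove two statements.

\medskip\noindent
{\bf (A)} {\it The error $\epsilon_\nu^{(0)}$ tends to zero as $\nu\to\infty$ if and only if, for both signs,}
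\begin{equation}\label{crit}
\lim_{E\to\infty}\frac{F_\pm\big(E+F_\pm(E)^{2/3}\big)}{F_\pm(E)}=1\;.
\end{equation}

\noindent
{\bf (B)} {\it Suppose also that $V$ is smooth, that $F_\pm^{(j)}(E)=O(E^{3/2-j})$ for all $j\ge0$, and that the limits $\kappa_\pm=\lim F_\pm(E)/E^{3/2}$ exist. Put $B_\pm=4/\kappa_\pm\in(0,\infty]$. Then for every $N\ge0$}
\begin{equation}\label{law}
\lim_{\nu\to\infty}\epsilon_\nu^{(N)}=R_N(B_+)+R_N(B_-)\;,
\end{equation}
{\it where $R_N(\infty)=0$ and}
\begin{equation}
R_N(B)=\frac14\Big[\sqrt{1+B^2}-\sum_{k=0}^N\binom{1/2}{k}B^{1-2k}\Big]\;.
\end{equation}
{\it For each $N$ this limit is zero if and only if $\kappa_+=\kappa_-=0$.}
\medskip

We begin with one side of the well. By a {\it wall} we mean a continuous convex function $W:\mathbb R\to[0,+\infty]$ that vanishes exactly for $x\le0$. It is finite for $x<b$, where $0<b\le\infty$. Let $x(v)$ be its inverse on $[0,b)$, and let $F(v)=W'(x(v)+0)$, with $F(v)=0$ for $v<0$. For $E>0$ let $\psi$ be the solution of $-\psi''+W\psi=E\psi$ that tends to zero at $b$. It is unique up to a factor, and we may take $\psi>0>\psi'$ on $[x(E),b)$.

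For $x\le x(E)$ put $p=\sqrt{E-W}$. Let $\theta(x,E)$ be the Pr\"ufer angle, that is the continuous argument of $-\psi'+ip\psi$ that vanishes at the turning point. We compare it with the WKB phase by setting
\begin{equation}
d(x,E)=\frac14+\frac1\pi\Big[\int_x^{x(E)}p\,dx'-\theta(x,E)\Big]\;.
\end{equation}
This is independent of $x$ for $x\le0$. We call its value there the {\it defect} $\delta(E)$ of the wall. The defect is unchanged by the scaling
\begin{equation}\label{scal}
W(x)\to\lambda W(\sqrt\lambda\,x)\;,\qquad E\to\lambda E\;,\qquad F(v)\to\lambda^{3/2}F(v/\lambda)\;.
\end{equation}

We need three properties of the defect, which are proved in the Appendix. The first is
\begin{equation}\label{bound}
|\delta(E)|\le2\;,\qquad |\delta(E)-d(x,E)|\le\frac{W'(x-0)}{4p(x)^3}\;.
\end{equation}
For the second, let $\xi=\xi(E)$ be the supremum of the $u\in(0,E]$ with $F(E-u)\ge u^{3/2}$. Then $F\le\xi^{3/2}$ below $E-\xi$ and $F\ge\xi^{3/2}$ above $E-\xi$. For every $T\ge1$ there is a constant $C_T$ such that
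\begin{equation}\label{equi}
|\delta(E')-\delta(E)|\le\frac1{2T}+C_T\,\frac{E'-E}{\xi}\qquad(E\le E'\le E+\xi)\;.
\end{equation}
For the third, we call $F$ {\it steady} along a sequence $e_j\to\infty$ if $F(e_j+uF(e_j)^{2/3})/F(e_j)\to1$ for every real $u$. Then
\begin{align}
&\delta(e_j)\to0 &&\text{if $F$ is steady along $e_j$}\;,\label{airy}\\
&\delta(E)\to R_0(4/\kappa) &&\text{if $F(E)/E^{3/2}\to\kappa\in(0,\infty)$}\;.\label{bessel}
\end{align}

Now we return to the well. We choose the zero of energy so high that $\{V\le0\}$ is an interval of length $L>0$, on each side of which $V$ is convex. This affects neither (A) nor (B). After a translation, a reflection for the left one, and continuation by zero, the two outer parts of $V$ are walls with forces $F_\pm$ and defects $\delta_\pm$.

Across the middle interval the argument of $-\psi'+i\sqrt E\psi$ changes by $L\sqrt E+O(E^{-1/2})$, because $V$ is bounded there. So the oscillation theorem gives, at $E=E_\nu$,
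\[
\theta_+(0,E)+\theta_-(0,E)+L\sqrt E+O(E^{-1/2})=(\nu+1)\pi\;.
\]
Let $J(E)$ be the action of the potential $\max(V,0)$, so that $J=I+O(E^{-1/2})$. The last equation becomes
\begin{equation}\label{quant}
J(E_\nu)=\nu+\frac12+\gamma(E_\nu)+o(1)\;,\qquad \gamma=\delta_++\delta_-\;.
\end{equation}

To pass from actions to energies we use
\begin{equation}\label{period}
2\pi J'(E)=\frac L{\sqrt E}+\int_0^E\Big(\frac1{F_+(v)}+\frac1{F_-(v)}\Big)\frac{dv}{\sqrt{E-v}}\;.
\end{equation}
The bracket is nonincreasing in $v$. Hence, for $\lambda\ge1$,
\[
\sqrt\lambda-\sqrt{\lambda-1}\le J'(\lambda E)/J'(E)\le\sqrt\lambda\;.
\]
The upper bound follows by rescaling $v$. For the lower bound we keep only $v<E$ in $J'(\lambda E)$, and apply Chebyshev's integral inequality, with weight $(E-v)^{-1/2}$, to the bracket and to the nonincreasing function $\sqrt{(E-v)/(\lambda E-v)}$.

We also have $J(\lambda E)\ge\sqrt\lambda\,J(E)$. Therefore, on a high energy interval over which $J$ changes by a bounded amount, both $E$ and $J'$ change by a factor $1+o(1)$. If $I_1,\dots,I_N$ are bounded at high energy, it follows that
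\begin{equation}\label{err}
\epsilon_\nu^{(N)}=(1+o(1))\,
\frac{\gamma(E_\nu)+\sum_{k=1}^NI_k(E_\nu^{(N)})+o(1)}{1+\gamma(E_{\nu+1})-\gamma(E_\nu)+o(1)}\;.
\end{equation}
The denominator is $J(E_{\nu+1})-J(E_\nu)$, which is positive and bounded. Thus $\epsilon_\nu^{(0)}\to0$ if and only if $\gamma(E_\nu)\to0$.

The levels are dense enough to determine $\gamma$ between them. For either wall $x(E)\ge(E-\xi)\xi^{-3/2}$, so (\ref{period}) gives
\[
2\pi\xi J'(E)\ge\frac{L\xi}{\sqrt E}+\frac{E-\xi}{\sqrt{E\xi}}\longrightarrow\infty\;.
\]
Indeed, the first term is large when $\xi\ge E^{3/4}$ and the second is large otherwise. Hence $E_{\nu+1}-E_\nu=O(1/J'(E_\nu))=o(\xi(E_\nu))$, and (\ref{equi}) yields
\begin{equation}\label{red}
\lim_{\nu\to\infty}\epsilon_\nu^{(0)}=0\quad\Longleftrightarrow\quad\lim_{E\to\infty}\gamma(E)=0\;.
\end{equation}

We can now show that (\ref{crit}) is sufficient. For either wall define $v_0=1$ and $v_{i+1}=v_i+F(v_i)^{2/3}$. Then $v_i\to\infty$, and by (\ref{crit}) the ratio of consecutive steps tends to one. Fix $u$ and an integer $n>|u|$. If $v_i\le E<v_{i+1}$ and $i$ is large, then $E+uF(E)^{2/3}$ lies in $[v_{i-n},v_{i+n+1}]$, where $F$ varies by a factor $1+o(1)$. So $F$ is steady along every sequence, and (\ref{airy}) gives $\gamma(E)\to0$.

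The converse is harder. The defect has no fixed sign, so different parts of a wall, or the two walls, might compensate each other. We obtain a definite sign by averaging over the energy. For $c\ge0$ and $\eta>0$ put $\delta^c(\eta)=d(x(c),c+\eta)$. This is the defect, at energy $\eta$, of the wall $\max(W(x+x(c))-c,0)$ obtained by filling $W$ up to the height $c$. By (\ref{bound}),
\begin{equation}\label{fill}
|\delta^c(\eta)-\delta(c+\eta)|\le C\min\big(1,F(c)\,\eta^{-3/2}\big)\;.
\end{equation}
Here and below $C$ and $C_0$ are positive absolute constants, and $C$ may change from line to line. For $t>0$ consider the thermal average
\begin{equation}
D(c,t)=t\int_0^\infty\delta^c(\eta)\,e^{-t\eta}\,d\eta\;.
\end{equation}
It satisfies, for all $\Lambda>0$ and with $C_1=1/(24\sqrt\pi)$ (see the Appendix),
\begin{gather}
D(c,t)\ge C_0\min\big(1,t^{3/2}F(c+1/t)\big)\;,\label{low}\\
\Big|D(c,t)-C_1t^{3/2}\int_0^\Lambda F(c+v/t)\,e^{-v}dv\Big|
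\le C\big[t^3F(c+\Lambda/t)^2+e^{-\Lambda}\big]\;.\label{wk}
\end{gather}
By addition, (\ref{fill}), (\ref{low}) and (\ref{wk}) remain true when $F$, $\delta$, $\delta^c$ and $D$ are replaced by their sums over the two walls. They imply the following Tauberian statement.

\medskip\noindent
{\bf (T)} {\it Let $F$ and $\delta$ refer to one wall, or be the sums over both. Let $e_j\to\infty$ and $w_j=F(e_j)^{2/3}$, with $e_j/w_j\to\infty$. If $\delta(e_j+uw_j)\to0$ for every real $u$, then $F$ is steady along $e_j$.}
\medskip

To prove it we measure energies from $e_j$ in the unit $w_j$, using (\ref{scal}). The force becomes $f_j(u)=F(e_j+uw_j)/F(e_j)$, and we write $\delta_j$, $\delta_j^c$, $D_j$ for the other rescaled quantities. Any fixed height $c\le0$ is admissible for large $j$, and $f_j(c)\le1$. Thus (\ref{fill}) gives
\begin{equation}\label{dom}
|\delta_j^c(\eta)|\le C\min(1,\eta^{-3/2})+|\delta_j(c+\eta)|\;,
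\end{equation}
where the last term is bounded and tends to zero pointwise.

We first bound the growth of $f_j$. By (\ref{dom}), $\limsup_jD_j(0,1/u)\le C/u$ for $u>0$. Then (\ref{low}) gives $\limsup_jf_j(u)\le C\sqrt u$ for all $u$ above an absolute constant. By Helly's theorem, every subsequence has a further subsequence along which $f_j$ converges pointwise to a nondecreasing function $f$, with
\begin{equation}\label{growth}
f(0)=1\;,\qquad 0\le f(u)\le C\sqrt{1+|u|}\;.
\end{equation}
It is enough to show that every such $f$ is constant.

For $y\ge2$ and ${\rm Re}\,\tau>1/2$ define
\[
A_{j,y}(\tau)=\sqrt y\int_0^\infty\delta_j^{-y}(\eta)\,e^{-\tau\eta/y}\,d\eta\;.
\]
Passing to the difference $A_{j,y}(\tau)-A_{j,y}(\tau+1)$ inserts the factor $1-e^{-\eta/y}$ in the integral. By (\ref{dom}), the modulus of this difference is at most
\[
C\int_0^\infty s^{-3/2}(1-e^{-s})\,ds+o(1)\qquad(j\to\infty)\;,
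\]
uniformly in the half plane. By Montel's theorem a subsequence of these differences converges to an analytic function $\Psi_y$, and $|\Psi_y|\le C$ {\it independently of $y$}.

For real $\tau\ge1$ we have $A_{j,y}(\tau)=y^{3/2}\tau^{-1}D_j(-y,\tau/y)$. We apply (\ref{wk}) with $\Lambda=2\ln y$ and let $j\to\infty$. By (\ref{growth}), both the error term and the part $v>\Lambda$ of the integral of $f$ contribute $O(y^{-1/2}\ln y)$ at fixed $\tau$. Therefore
\begin{equation}\label{psi}
\Psi_y(\tau)=C_1\big[G_y(\tau)-G_y(\tau+1)\big]+O(y^{-1/2}\ln y)\;,
\end{equation}
where
\[
G_y(\tau)=\sqrt\tau\,\Big[\int_0^\tau f\Big(\frac{yv}\tau-y\Big)e^{-v}dv
+e^{-\tau}\int_0^\infty f\Big(\frac{yv}\tau\Big)e^{-v}dv\Big]\;.
\]
The first integral lies in $[0,1]$ and the second is nonincreasing in $\tau$. Hence
\[
G_y(1)-G_y(2)\ge\big(e^{-1}-\sqrt2\,e^{-2}\big)\int_0^\infty f(yv)\,e^{-v}dv-\sqrt2\;.
\]
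The left side is bounded as $y\to\infty$, and $e>\sqrt2$. So $f(+\infty)$ is finite, and
\[
G_y(\tau)\longrightarrow G(\tau)=\sqrt\tau\,\Big[f(-\infty)+\big(f(+\infty)-f(-\infty)\big)e^{-\tau}\Big]\;.
\]

We apply Montel's theorem again, now to the $\Psi_y$. By (\ref{psi}) and the identity theorem, $G(\tau)-G(\tau+1)$ is bounded in the whole half plane. But on the line ${\rm Re}\,\tau=1$ its modulus is
\[
\big(f(+\infty)-f(-\infty)\big)(e^{-1}-e^{-2})\,|\tau|^{1/2}+O(1)\;.
\]
Thus $f(+\infty)=f(-\infty)$, which proves (T).

It remains to separate the two walls, whose Airy units may be very different. Suppose that $\gamma(E)\to0$ and put $F=F_++F_-$. The summed average $D(0,1/E)$ tends to zero, so (\ref{low}) gives
\begin{equation}\label{weak}
F(E)=o(E^{3/2})\;.
\end{equation}
Take any sequence $e_j\to\infty$. Passing to a subsequence and relabelling the walls, we may assume that $F_+(e_j)\ge F_-(e_j)$. By (T), the sum $F$ is steady along $e_j$. The increments of $F_+$ do not exceed those of $F$, and $F_+(e_j)\ge F(e_j)/2$. Hence $F_+$ is steady along every sequence of the form $e_j+O(F(e_j)^{2/3})$.

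In particular, (\ref{airy}) gives $\delta_+(e_j+uF_-(e_j)^{2/3})\to0$ for every $u$. The same then holds for $\delta_-=\gamma-\delta_+$. Applying (T) to this wall alone, we find that $F_-$ is also steady along $e_j$. So every sequence has a subsequence along which both ratios in (\ref{crit}) tend to one. In view of (\ref{red}), statement (A) is proved.

We turn to the higher orders, under the hypotheses of (B). For each wall the functions $\lambda^{-3/2}F(\lambda v)$ are bounded on $1\le v\le2$ with all their derivatives, and they converge to $\kappa v^{3/2}$ as $\lambda\to\infty$. By the Arzel\`a--Ascoli theorem their derivatives converge too, so that
\begin{equation}\label{der}
F^{(j)}(v)=\kappa\,(v^{3/2})^{(j)}+o(v^{3/2-j})\;.
\end{equation}

Let $\chi(v)$ be smooth, equal to $0$ for $v\le1$ and to $1$ for $v\ge2$. We split the integrand of (\ref{terms}) with the factors $1-\chi(V)$ and $\chi(V)$. The first part is supported on a fixed compact set and contributes $O(E^{-q-1/2})$. In the second part we use $v=V(x)$ as the variable on each wall. Then $|dx|=dv/F$ and $V^{(j)}=(\pm1)^j(F\partial_v)^{j-1}F$, and the signs cancel because $\sum j_i$ is even. Each wall contributes
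\begin{equation}\label{wallterm}
\int_0^E\frac{(\chi Q)^{(q)}(v)}{\sqrt{E-v}}\,dv\;,\qquad
Q=\frac1F\prod_{i=1}^l(F\partial_v)^{j_i-1}F\;.
\end{equation}

The function $Q^{(q)}$ is a polynomial in $F$ and its derivatives. Each monomial has $2k-1$ factors and $2k-l+q=3k-1$ differentiations. By (\ref{der}), $Q^{(q)}(v)=(a\kappa^{2k-1}+o(1))v^{-1/2}$, where $a$ depends only on the $j_i$. So (\ref{wallterm}) tends to $\pi a\kappa^{2k-1}$, and
\[
I_k(E)\longrightarrow a_k\big(\kappa_+^{2k-1}+\kappa_-^{2k-1}\big)
\]
with constants $a_k$ that do not depend on the potential. In particular the $I_k$ are bounded at high energy, and $E_\nu^{(N)}$ exists for large $\nu$.

One example fixes the $a_k$. For $V=U_0/\cos^2x$ we have $F_\pm(E)=2E\sqrt{E/U_0-1}$, so the hypotheses hold with $B_\pm=B=2\sqrt{U_0}$. For this potential Robnik and Salasnich (1997) proved that $I_k=-\frac12\binom{1/2}{k}B^{1-2k}$. Therefore, in general,
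\begin{equation}\label{Ik}
\lim_{E\to\infty}I_k(E)=-\frac14\binom{1/2}{k}\big(B_+^{1-2k}+B_-^{1-2k}\big)\;.
\end{equation}

We also need $\delta_\pm(E)\to R_0(B_\pm)$. For $\kappa>0$ this is (\ref{bessel}). For $\kappa=0$ the function $\phi(s)=e^{-3s/2}F(e^s)$ is positive, tends to zero and has a bounded second derivative for large $s$. Taylor's formula for $\phi(s\pm\sqrt{\phi(s)})\ge0$ gives $\phi'=O(\sqrt\phi)$. Hence
\[
\frac{d}{dE}F^{2/3}=\Big(\phi+\frac23\phi'\Big)\phi^{-1/3}\longrightarrow0\;.
\]
So this wall satisfies (\ref{crit}), and its defect tends to zero. Inserting these limits and (\ref{Ik}) in (\ref{err}) we obtain (\ref{law}). Finally, $4R_N(B)/B$ is the Taylor remainder of $\sqrt{1+z}$ at $z=B^{-2}$. By Lagrange's formula it is nonzero, with sign $(-1)^N$, for every finite $B$. The two walls cannot cancel, and (B) is proved.

Let us draw some consequences. If $V$ is convex and $V\sim c_\pm|x|^{m_\pm}$ at $\pm\infty$, with $c_\pm>0$ and $m_\pm\ge1$, the monotone density theorem allows us to differentiate this relation. Then (\ref{crit}) holds, so the torus rule resolves the levels however irregular $V''$ may be. On the other hand, take the polygon with vertices $(\pm2^j,4^j)$, $j\ge0$. It lies between $x^2$ and $9x^2/8$ for $|x|\ge1$, but the force doubles at each vertex with $j\ge1$, so the rule fails. Rounding each corner within an energy interval of length one gives a smooth example.

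Thus the failure does not require a singular wall. The familiar condition $V'/V^{3/2}\to0$ is necessary, by (\ref{weak}), but it is not sufficient. Its necessity already shows that the rule fails whenever $V=O(r^{-2})$ at distance $r$ from a finite end. In the language of Tauberian theory, (\ref{crit}) says that the Airy unit is a self--neglecting function of the energy (Bingham, Goldie and Teugels 1987).

Statement (B) covers confining polynomials, exponential walls and walls $r^{-n}$ with $n>2$, all with $\kappa=0$. It also covers every wall $h(r)/r^2$ with $h$ smooth and $h(0)>0$, for which $B=\sqrt{8mh(0)}/\hbar$ in ordinary units. For $B_+=B_-$ it reduces to the binomial tail of Robnik and Salasnich. As $N\to\infty$ the limit (\ref{law}) tends to zero if both $B_\pm\ge1$, and it is unbounded otherwise.

In conclusion, for wells with convex walls the accuracy of the torus rule on the scale of the level spacing is equivalent to the local condition (\ref{crit}). For the smooth walls of (B), no finite number of corrections can repair the rule when it fails. We have not treated the orders $N\ge1$ outside that class, for instance for walls $r^{-n}$ with $0<n<2$, and the proof of (A) gives no rate of convergence.

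\newpage

\section*{Appendix}

Here we prove the properties (\ref{bound})--(\ref{bessel}) of the defect and the estimates (\ref{low}) and (\ref{wk}) for its thermal average.

We start with (\ref{bound}). The function $g=W'/(4p^3)$ is nonnegative and nondecreasing for $x<x(E)$. The Schr\"odinger equation gives $\theta'=-p(1+g\sin2\theta)$ almost everywhere, so that
\begin{equation}
\pi\,\partial_xd=gp\sin2\theta=\frac g2(\cos2\theta)'-g^2p\sin^22\theta\;.
\end{equation}
We integrate from $0$ to $x$. By the second mean value theorem the first term gives at most $g(x-0)$ in modulus. The second gives at most
\[
\frac{W'(x-0)}{16}\int_0^{W(x)}(E-v)^{-5/2}dv\le\frac{g(x-0)}6\;.
\]
This proves the second inequality in (\ref{bound}).

Now we scale so that $\xi(E)=1$ and put $x_*=x(E-1)$. Then $W'\le1$ to the left of $x_*$ and $W'\ge1$ to the right. The interval $[x_*,x(E)]$ has length at most one, and $p\le1$ on it. By Sturm's comparison theorem it contains at most one zero of $\psi$. As $x$ decreases, $\theta$ crosses the multiples of $\pi$ upwards, exactly at the zeros of $\psi$. Hence $0<\theta(x_*,E)<2\pi$ and $|d(x_*,E)|\le7/4$. Since $g(x_*-0)\le1/4$, we get $|\delta|\le2$.

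To obtain (\ref{equi}) we keep this scaling and put $x_T=x_*-T$. For every $E'\in[E,E+1]$, convexity gives $p(x_T)^2\ge1+TW'(x_T-0)$. Hence $|\delta(E')-d(x_T,E')|\le1/(4T)$, and it is enough to bound the energy derivative of $d(x_T,E')$ in terms of $T$. The derivative of the action integral is $\int dx/(2p)\le T/2+\sqrt2$. For the angle, Green's identity gives
\begin{equation}\label{dtheta}
\frac{\partial\theta}{\partial E'}=
\frac{p\int_{x_T}^b\psi^2dx-\psi\psi'/(2p)}{\psi'^2+p^2\psi^2}\;,
\end{equation}
where $p$, $\psi$ and $\psi'$ outside the integral are taken at $x_T$.

The interval $[x_T,x(E')]$ has length at most $T+2$, we have $p^2\le T+2$ on it, and $p(x_T)\ge1$. By Gronwall's inequality, $\psi^2$ is bounded there by $C_T$ times the denominator of (\ref{dtheta}). Beyond the turning point
\[
\psi'(x)^2\ge\int_x^b(W-E')(-2\psi\psi')\,dx'\ge\big(x-x(E')\big)\,\psi(x)^2\;,
\]
so that $\psi(x)\le\psi(x(E'))\exp[-\frac23(x-x(E'))^{3/2}]$. Thus (\ref{dtheta}) is bounded in terms of $T$, as required.

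The limits (\ref{airy}) and (\ref{bessel}) are proved together. We place the turning point at the origin, and take as the unit of energy $F(e_j)^{2/3}$ in the first case and $E$ in the second. In the first case, integration of $dx=dv/F$ shows that the rescaled $W-E$ converges locally uniformly to $x$. In the second case $b$ is finite and $b-x(v)\sim2/(\kappa\sqrt v)$. The rescaled $W-E$ then converges to $B^2/(4r^2)-1$, locally uniformly in $r=B/2-x>0$, where $B=4/\kappa$. By convexity the derivatives converge as well.

We normalize $\psi(0)^2+\psi'(0)^2=1$. Along subsequences $\psi$ converges in $C^1$, on compact sets, to a nonzero solution of the limiting equation. This solution is nonnegative and nonincreasing in the forbidden region, and hence bounded there. It is therefore a multiple of ${\rm Ai}(x)$ in the first case, and of the Bessel solution $\sqrt r\,J_\mu(r)$ with $\mu=\frac12\sqrt{1+B^2}$ in the second.

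So $d$ converges at each fixed $x<0$ to the corresponding function $d_\infty$ of the limiting equation. By (\ref{bound}), every limit point of $\delta$ is within $g_\infty(x)$ of $d_\infty(x)$, and $g_\infty(x)\to0$ as $x\to-\infty$. We evaluate $d_\infty$ at the $n$th zero of the solution, where $\theta=n\pi$. The zeros satisfy (Olver 1974)
\[
\frac23|x_n|^{3/2}=\Big(n-\frac14\Big)\pi+o(1)\;,\qquad
r_n=\Big(n+\frac\mu2-\frac14\Big)\pi+o(1)\;,
\]
and the action integrals are $\frac23|x_n|^{3/2}$ and $r_n-\pi B/4+o(1)$. As $n\to\infty$ we obtain the limits $0$ and $\mu/2-B/4=R_0(B)$.

We come to (\ref{low}) and (\ref{wk}). By filling and scaling it is enough to treat $D=D(0,1)$ for an arbitrary wall. Following the idea of Beth and Uhlenbeck (1937), we express this average of a phase through a partition function. Consider the symmetric well $V_L(x)=W(|x|-L/2)$, with action $I_L$ and Hamiltonian $H_L$. By the oscillation theorem, the number of its levels not exceeding $E$ is the integer part of $\Phi=(L\sqrt E+2\theta(0,E))/\pi$. Since $I_L=\Phi+2\delta-\frac12$, integration against $e^{-E}dE$ gives
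\begin{equation}\label{trace}
\frac1{\sqrt{4\pi}}\int e^{-V_L}dx-{\rm Tr}\,e^{-H_L}
=2D+\int_0^\infty\Big(\Phi-\lfloor\Phi\rfloor-\frac12\Big)e^{-E}dE\;.
\end{equation}
By the Riemann--Lebesgue lemma, $\int_0^\infty e^{2\pi in\Phi}e^{-E}dE\to0$ as $L\to\infty$ for each integer $n\ne0$. So $\Phi$ becomes uniformly distributed modulo one, and the last integral in (\ref{trace}) tends to zero.

Let $\beta_s$, $0\le s\le1$, be the Brownian bridge with variance $2s(1-s)$. The maximum $M=\max|\beta_s|$ has Gaussian tails. We denote the expectation by $\langle\cdot\rangle$ and the average over $s$ by a bar, and we put
\[
K_W(x)=\overline{e^{-W(x+\beta)}}-e^{-\overline{W(x+\beta)}}\;.
\]
By the Feynman--Kac formula (Simon 1979), the left side of (\ref{trace}) equals $(4\pi)^{-1/2}\langle\int K_{V_L}dx\rangle$. Jensen's inequality gives $K\ge0$, which is the argument of Symanzik (1965).

Moreover, $K_W(x)$ is at most the oscillation of $e^{-W}$ on $[x-M,x+M]$, and likewise for $V_L$. Hence $\int K_{V_L}dx\le4M$. For $L>2M$ this integral is the sum of the values of $\int K_Wdx$ for the paths $\beta$ and $-\beta$. By dominated convergence,
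\begin{equation}\label{FK}
D=\frac1{\sqrt{4\pi}}\Big\langle\int K_W(x)\,dx\Big\rangle\;.
\end{equation}

For the lower bound put $\varphi=e^{-W/2}$. Jensen's inequality gives
\[
K_W\ge\overline{\varphi^2}-\overline{\varphi}^{\,2}
=\frac12\int_0^1\!\!\int_0^1\big[\varphi(x+\beta_s)-\varphi(x+\beta_{s'})\big]^2ds\,ds'\;.
\]
If $h\ge1$ and $x\ge x_0=x(1)-\frac12$, then $\varphi(x+h)\le e^{-F(1)/4}\varphi(x)$. Therefore
\begin{align*}
\int\big[\varphi(x)-\varphi(x+h)\big]^2dx
&\ge\frac{1-e^{-F(1)/4}}2\int_{x_0}^\infty\big[\varphi(x)^2-\varphi(x+h)^2\big]dx\\
&=\frac{1-e^{-F(1)/4}}2\int_{x_0}^{x_0+h}e^{-W}dx\;\ge\;\frac{1-e^{-F(1)/4}}{4e}\;.
\end{align*}
The event $|\beta_s-\beta_{s'}|\ge1$ has positive probability for almost all $s,s'$, and it does not involve the wall. So (\ref{FK}) gives $D\ge C_0\min(1,F(1))$, which is (\ref{low}).

Finally we prove (\ref{wk}), which is the first quantum correction of Wigner (1932) with an error bound that needs only convexity. Put $\rho=F(\Lambda)$. If $\rho>1$ the estimate follows from $|D|\le2$, so let $\rho\le1$. Let $Y$ be the wall that equals $W$ up to $x(\Lambda)$ and continues linearly with slope $\rho$. Then $K_W=K_Y$ for $x\le x(\Lambda)-M$. On the remaining half line each of them has integral at most
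\[
\int_{x(\Lambda)-2M}^{x(\Lambda)}e^{-W}dx\le2Me^{2M-\Lambda}\;.
\]
So replacing $W$ by $Y$ changes $D$ by $O(e^{-\Lambda})$.

We expand $e^{-Y(x+\beta_s)}$ to second order about the mean $\overline{Y(x+\beta)}$. The linear term averages to zero, and the exponential in the Lagrange remainder lies between $e^{-Y(x+M)}$ and $e^{-Y(x-M)}$. By convexity, the variance over $s$ of $Y(x+\beta_s)$ lies between $SY'(x-M)^2$ and $SY'(x+M)^2$, where $S=\overline{\beta^2}-\overline\beta^{\,2}$. Since $0\le Y'\le\rho$, we obtain
\[
\frac S2\,e^{-2M\rho}\,\big(Y'^2e^{-Y}\big)(x-M)\le K_Y(x)\le\frac S2\,e^{2M\rho}\,\big(Y'^2e^{-Y}\big)(x+M)\;.
\]
Now
\[
\int Y'^2e^{-Y}dx=\int_0^\Lambda F(v)\,e^{-v}dv+\rho\,e^{-\Lambda}\le\rho\;.
\]
Also $\langle S\rangle=\int_0^1\!\int_0^1|s-s'|(1-|s-s'|)\,ds\,ds'=1/6$, so that $\langle Se^{\pm2M\rho}\rangle=1/6+O(\rho)$. Substitution in (\ref{FK}) gives
\begin{equation}
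D=\frac1{24\sqrt\pi}\int_0^\Lambda F(v)\,e^{-v}dv+O(\rho^2+e^{-\Lambda})
\end{equation}
with an absolute constant, which is (\ref{wk}).

\newpage

\section*{References}
\parindent=0pt
\parskip=8pt

Barclay D T 1994 {\it Phys. Lett.} A {\bf 185} 169 (arXiv:hep-th/9311169)

Bender C M, Olaussen K and Wang P S 1977 {\it Phys. Rev.} D {\bf 16} 1740

Beth E and Uhlenbeck G E 1937 {\it Physica} {\bf 4} 915

Bingham N H, Goldie C M and Teugels J L 1987 {\it Regular Variation} (Cambridge: Cambridge University Press)

del Valle J C and Turbiner A V 2026 ``Radial power-like potentials: from the Bohr-Sommerfeld $\ell\ne0$ state energies to the exact ones'', arXiv:2610.36421

Dunham J L 1932 {\it Phys. Rev.} {\bf 41} 713

Friedrich H and Trost J 1996 {\it Phys. Rev. Lett.} {\bf 76} 4869; {\it Phys. Rev.} A {\bf 54} 1136

Giertz M 1964 {\it Proc. London Math. Soc.} (3) {\bf 14} 53

Gutzwiller M C 1990 {\it Chaos in Classical and Quantum Mechanics} (New York: Springer)

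Hartman P 1952 {\it J. London Math. Soc.} {\bf 27} 492

Mityagin B, Siegl P and Viola J 2019 ``Concentration of eigenfunctions of Schr\"odinger operators'', arXiv:1910.10048

Olver F W J 1974 {\it Asymptotics and Special Functions} (New York: Academic Press)

Prosen T and Robnik M 1993 {\it J. Phys.} A {\bf 26} L37

Robnik M and Salasnich L 1997 {\it J. Phys.} A {\bf 30} 1711 (arXiv:chao-dyn/9608007)

Romanovski V and Robnik M 2000 ``On WKB series for the radial Kepler problem'', arXiv:nlin/0003067

Salasnich L and Sattin F 1997 ``On the convergence of the WKB series for the angular momentum operator'', arXiv:quant-ph/9708036

Simon B 1979 {\it Functional Integration and Quantum Physics} (New York: Academic Press)

Symanzik K 1965 {\it J. Math. Phys.} {\bf 6} 1155

Titchmarsh E C 1962 {\it Eigenfunction Expansions Associated with Second-Order Differential Equations}, Part I, 2nd edn (Oxford: Clarendon Press) ch 7

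Wigner E 1932 {\it Phys. Rev.} {\bf 40} 749

\end{document}
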